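\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\xc}{x_{\mathrm c}}
\newcommand{\ADLE}{\mathcal{ADLE}}
\newcommand{\CADLE}{\mathcal{CADLE}}
\DeclareMathOperator{\tr}{tr}

\title{Distributed Linear Parameter Estimation: Asymptotic Efficiency under Arbitrary Unknown Noise Correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper studies adaptive linear parameter estimation over a random network that is connected in the mean. Kar, Moura and Poor showed that every agent can attain the centralized asymptotic covariance without knowing the noise covariances. They require the noises of different agents to be uncorrelated, nondegenerate, and to have more than two moments. We remove all three hypotheses. For an arbitrary unknown joint covariance, we construct a recursion with which every agent attains the covariance of the best linear estimator that knows all the correlations. The agents need no labels and know only their own observation matrices. Their messages and memory do not grow with time or with the size of the network. Under fourth moments, each estimate is within $O_P(1/t)$ of the centralized one, which is the optimal order. For Gaussian noise, the error due to learning can be brought arbitrarily close in distribution to the smallest that a fusion center can achieve. Efficiency also extends to noise that is correlated in time.
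\end{abstract}

\section{Introduction}

\subsection{Background and Motivation}
Sensors that share an environment usually share some of its disturbances. A fusion center can exploit this by using the reading of one sensor to cancel the noise of another, and the resulting gain in accuracy can be arbitrarily large. It is less clear that a network without a center can do the same. The two sensors may be far apart, neither may know that the other exists, and no agent has room to store the joint covariance matrix.

The theory of efficient distributed estimation has largely excluded this situation. Kar and Moura~\cite{KM11} attained the centralized asymptotic covariance when the global model is known. Kar, Moura and Poor~\cite[Theorem~3.3]{KMP} attained it adaptively with their algorithm $\ADLE$, for noises that are uncorrelated across agents and have nonsingular covariances and $2+\varepsilon$ moments. The later efficient schemes in~\cite{KM14,FADE} assume independence across agents. Correlated Gaussian noise is treated in~\cite{WD}, for a given covariance and a fixed graph. The estimator of~\cite{VJBK} tolerates dependence between sensing and communication noise, but is not efficient in general. Closest in spirit to our problem are the distributed beamformers of~\cite{BM,MB}, which reach centralized weights from compressed signals. They fuse signals exactly over a complete graph or a tree, and their convergence theory treats the second-order statistics as exact.

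In this paper we prove asymptotic efficiency, in the network model of~\cite{KMP}, for noise with \emph{any} finite joint covariance. A new algorithm is needed, since $\ADLE$ can then lose an unbounded factor (Example~\ref{ex}). Like $\ADLE$, ours makes one exchange of $O(M^2)$ numbers per observation, where $M$ is the dimension of the parameter. We also strengthen the conclusion. Efficiency only requires the distance to the centralized estimate to be $o_P(t^{-1/2})$. Under fourth moments we reduce it to the optimal order $O_P(t^{-1})$. For Gaussian noise we then identify the best possible limit law of the learning error and approach it with bounded resources.

We indicate the technical ingredients and their origins. The optimal gains solve a linear system, which we take in Rao's form~\cite{Rao71} to allow singular covariances. We solve it by an iteration of the type introduced by Griffiths~\cite{Gri}, averaged as in~\cite{PJ}. The estimate is a ratio of two consensus variables~\cite{XBL}, updated by dynamic average consensus~\cite{ZM}. Two difficulties remain. First, each learning sample needs its own network average. A bounded number of consensus steps per sample biases the gains, while a growing number discards almost all the data. We resolve this by telescoping over the number of steps, following the idea of multilevel Monte Carlo~\cite{Giles,DM}. Second, with only two moments the learning samples are censored, and local censoring destroys the null space of a singular covariance. We handle this with a one-sided multiplicative comparison of covariances, which does not require the gains to stay bounded.

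The rest of the paper is arranged as follows. Section~\ref{sec:form} describes the model and the algorithm, and Section~\ref{sec:main} states the main results. Section~\ref{sec:approx} collects results on generic recursions, which Section~\ref{sec:conv} applies to the learning process. The main results are proved in Section~\ref{sec:proofs}, and Section~\ref{sec:concl} concludes.

\subsection{Notation}
We write $\|\cdot\|$ for the Euclidean norm of a vector and the Frobenius norm of a matrix, and $\|X\|_r=(\E\|X\|^r)^{1/r}$. The symbols $\succeq$, $\dagger$ and $\Longrightarrow$ denote the positive semidefinite order, the Moore--Penrose inverse and weak convergence. The relation $a_k\asymp b_k$ means that $a_k/b_k$ is bounded away from $0$ and $\infty$. The letter $c$ denotes a constant that does not depend on time and may change from line to line. A bar denotes a running mean, $\bar y(t)=t^{-1}\sum_{s=0}^{t-1}y(s)$, and all running means are zero at $t=0$.

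\textbf{Graphs}: In slot $t$ the $N$ agents communicate over a simple undirected graph with Laplacian $L_t$, in which agent $n$ has degree $d_n(t)$. The second smallest eigenvalue of a Laplacian is $\lambda_2(\cdot)$, and $J$ is the $N\times N$ matrix with all entries $1/N$.

\section{Problem Formulation}\label{sec:form}

\subsection{System Model and Preliminaries}
In slot $t=0,1,\dots$, agent $n$ observes
\[
y_n(t)=H_n\theta^*+\zeta_n(t)\in\Real^{M_n},
\]
where $\theta^*\in\Real^M$ is unknown. Stacking the agents gives $y(t)=H\theta^*+\zeta(t)\in\Real^p$, with $p=\sum_nM_n$. The matrix $H$ has rank $M$, and $R$ denotes the $p\times p$ covariance of $\zeta(t)$. Agent $n$ knows $H_n$ and the time. It knows nothing about $R$, $N$, the other observation matrices or the law of the graphs.

We recall the centralized benchmark~\cite{Rao71}. Put
\begin{equation}\label{eq:defs}
C=\frac{R+HH^T}{N},\qquad W^*=C^\dagger H,\qquad K(W)=(W^TH)^{-1}W^T,\qquad K^*=K(W^*),
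\end{equation}
and let $\Pi$ be the orthogonal projection onto the range of $C$. This range contains those of $R$ and $H$. Hence
\begin{equation}\label{eq:range}
CW^*=H,\qquad \Pi H=H,\qquad \Pi\zeta(t)=\zeta(t)\ \text{ a.s.},
\end{equation}
and $W^{*T}H=H^TC^\dagger H$ is positive definite. Since $RW^*=H(NI-H^TW^*)$, every $K$ with $KH=I$ satisfies $(K-K^*)RK^{*T}=0$. Therefore
\begin{equation}\label{eq:blue}
KRK^T=\Sigma_*+(K-K^*)R(K-K^*)^T,\qquad \Sigma_*=K^*RK^{*T}.
\end{equation}
Thus $\xc(t)=K^*\bar y(t)$ is the best linear unbiased estimator for a fusion center that knows $R$, and its covariance is $\Sigma_*/t$. For nonsingular $R$ we have $\Sigma_*=(H^TR^{-1}H)^{-1}$, which is the inverse Fisher information when the noise is Gaussian. If $R$ is also block diagonal, this is the matrix $\Sigma_{\mathrm c}^{-1}$ of~\cite{KMP}.

\subsection{Correlation-Adaptive Distributed Estimator: Algorithm $\CADLE$}
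The algorithm runs an estimate update and a gain update side by side. Both use the Metropolis weights~\cite{XBL}. These are $A_{nl}(t)=1/(1+\max\{d_n(t),d_l(t)\})$ for neighbors $n$ and $l$, zero for other pairs $n\ne l$, and $A_{nn}(t)=1-\sum_{l\neq n}A_{nl}(t)>0$.

\textbf{Estimate Update}: Agent $n$ holds a trial gain $V_n(t)\in\Real^{M_n\times M}$. It maintains the running means $W_n(t)=t^{-1}\sum_{s<t}V_n(s)$ and $\bar y_n(t)$, and sets $U_n(t)=W_n(t)^T[H_n,\ \bar y_n(t)]$. Starting from zero, it updates an $M\times M$ matrix $G_n$ and a vector $g_n$ by
\begin{equation}\label{eq:est}
[G_n(t+1),\,g_n(t+1)]=\sum_lA_{nl}(t)\,[G_l(t),\,g_l(t)]+U_n(t+1)-U_n(t).
\end{equation}
Its estimate is $x_n(t)=G_n(t)^\dagger g_n(t)$.

\textbf{Gain Update}: Fix an integer $B\ge1$. The choice $B=1$ suffices except when we optimize the constant in Theorem~\ref{th:const}. Time is divided into consecutive \emph{stages} $k=1,2,\dots$. During stage $k$ the trial gain is constant, $V_n(t)=V_{k,n}$, with $V_{1,n}=0$. For each $i=0,\dots,k$ in turn, the stage contains $r_{k,i}$ \emph{rounds of level $i$}, where
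\[
r_{k,0}=Bk^6,\qquad r_{k,i}=\lceil k^6/i^3\rceil\quad(1\le i\le k).
\]
A round of level $i$ has two phases.
\begin{enumerate}
\item \emph{Sensing} ($B^2+1$ slots). Agent $n$ subtracts from the observations of this phase their mean, divides them by $B$, and arranges them as the columns of a matrix $Z_n$. It sets
\[
Z_n'=Z_n\mathbf 1\{\|Z_n\|\le k^2\},\qquad D_n=[Z_n',\ H_n].
\]
\item \emph{Mixing} ($(i+1)B$ slots). Starting from $S_n^{0}=D_n^TV_{k,n}$, the agents make one step $S_n^{j+1}=\sum_lA_{nl}(t)S_l^j$ in each slot $t$ of the phase. The output of the round at agent $n$ is
\[
D_nS_n^{B}\quad\text{if }i=0,\qquad\qquad D_n\big(S_n^{(i+1)B}-S_n^{iB}\big)\quad\text{if }i\ge1 .
\]
\end{enumerate}
Agent $n$ accumulates the outputs of the stage in a matrix $O_{k,n}$, giving weight $1/r_{k,i}$ to each round of level $i$. At the end of the stage it sets
\begin{equation}\label{eq:gain}
V_{k+1,n}=V_{k,n}+\eta_k(H_n-O_{k,n}),\qquad \eta_k=k^{-1/3}.
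\end{equation}
Symbols without the agent index, such as $V_k$, $W(t)$, $Z$ and $D$, denote the stacked matrices. In particular, $ZZ^T$ is the unbiased sample covariance of a sensing phase. No agent ever forms it.

The length $T_k$ of stage $k$ is nondecreasing in $k$, and
\begin{equation}\label{eq:len}
\frac{T_k}{B^3k^6}\to\kappa_B=1+\frac1B+\frac1{B^2}+\sum_{i\ge1}\frac{B^2+1+(i+1)B}{B^3i^3}\le1+\frac8B .
\end{equation}
So $t\asymp kT_k\asymp k^7$ when slot $t$ lies in stage $k\ge2$.

We make the following assumptions.

\textbf{(A.1)}: \emph{The matrix $H$ has rank $M$.}

\textbf{(A.2)}: \emph{The Laplacians $L_t$ are i.i.d., and $\lambda_2(\E L_t)>0$.}

\textbf{(A.3)}: \emph{The graph sequence is independent of the noise sequence.}

\textbf{(A.4)}: \emph{The vectors $\zeta(t)$ are i.i.d., with mean zero and $\E\|\zeta(0)\|^2<\infty$.}

\begin{remark}
Assumptions (A.1)--(A.3) are the observability, connectivity and independence assumptions of~\cite{KMP}. Assumption (A.4) places no restriction on $R$. For $B=1$, an agent broadcasts at most $2M^2+3M$ numbers and its degree in each slot. In general it stores $O((M+M_n)(M+B^2))$ numbers, besides counters determined by the clock. Learning $R$ itself would instead take agent labels and memory of order $p^2$.
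\end{remark}

\begin{example}\label{ex}
Let the agents form a path, with $M=M_n=1$, $H_1=1$ and $H_n=0$ for $n>1$. Let the noises be jointly Gaussian with unit variances, and uncorrelated except that the two end agents have correlation $\varrho$. The innovation gain of $\ADLE$ vanishes identically at an agent with $H_n=0$. Its estimates therefore have the same law as for $\varrho=0$, with asymptotic variance $1$. In contrast, $\xc=\bar y_1-\varrho\bar y_N$ and $\Sigma_*=1-\varrho^2$. By Theorem~\ref{th:eff}, every agent attains $1-\varrho^2$ with $\CADLE$.
\end{example}

\section{Main Results}\label{sec:main}
The results below are proved in Section~\ref{sec:proofs}. The first is the efficiency theorem.

\begin{theorem}\label{th:eff}
Let (A.1)--(A.4) hold. For every $B\ge1$ and every agent $n$, we have $x_n(t)\to\theta^*$ a.s., $x_n(t)-\xc(t)=o_P(t^{-1/2})$, and
\[
\sqrt t\,\big(x_n(t)-\theta^*\big)\Longrightarrow\mathcal N(0,\Sigma_*).
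\]
If $R$ is nonsingular, then also $x_n(t)-\xc(t)=o\big(\sqrt{(\log\log t)/t}\big)$ a.s.
\end{theorem}

For nonsingular block diagonal $R$, the limit law is that of~\cite[Theorem~3.3]{KMP}. The last assertion transfers the law of the iterated logarithm from $\xc$ to every agent. This sharpens the rate $o(t^{-\tau})$, $\tau<1/2$, of~\cite[Theorem~3.2]{KMP}.

The next result bounds the distance to the centralized estimate. It also allows singular $R$.

\begin{theorem}\label{th:rate}
Let (A.1)--(A.4) hold and let $\E\|\zeta(0)\|^4<\infty$. For every $B\ge1$ and every $n$,
\[
x_n(t)-\xc(t)=O_P(1/t).
\]
\end{theorem}

This distance has two sources, communication delay and learning. To separate them, let $x_n^\circ(t)$ be the estimate produced by~\eqref{eq:est} when the agents are given the optimal gain, $V(t)\equiv W^*$. The error due to learning is then $x_n-x_n^\circ$.

We compare it with the learning error of a fusion center. Let $\widehat R(t)$ be the average of $ZZ^T$ over the level-$0$ rounds of the stages completed before slot $t$. By~\eqref{eq:len}, this pooled sample covariance has $\nu(t)\sim t/\kappa_B$ degrees of freedom. The corresponding centralized adaptive estimator is
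\[
\widetilde x(t)=\big(H^T\widehat R(t)^{-1}H\big)^{-1}H^T\widehat R(t)^{-1}\bar y(t),
\]
taken to be zero if $\widehat R(t)$ is singular. Let $q=p-M$ and $\Lambda=(\chi_q^2)^{1/2}\xi$, where $\xi\sim\mathcal N(0,\Sigma_*)$ is independent of the chi-square variable $\chi_q^2$.

\begin{theorem}\label{th:const}
In the setting of Theorem~\ref{th:rate}, let $R$ be nonsingular. There are $c<\infty$ and $\rho\in(0,1)$, both independent of $B$, and random vectors $\delta_t$ such that, for every $n$,
\[
t\big(x_n(t)-x_n^\circ(t)\big)=t\big(\widetilde x(t)-\xc(t)\big)+\delta_t+o_P(1),\qquad
\limsup_{t\to\infty}\E\|\delta_t\|\le cB^{3/2}\rho^{B/2}.
\]
If the noise is Gaussian, then $t(\widetilde x(t)-\xc(t))\Longrightarrow\sqrt{\kappa_B}\,\Lambda$, where $1\le\kappa_B\le1+8/B$.
\end{theorem}

The law of $\Lambda$ cannot be improved, even at a fusion center. The following converse is an application of Rao's covariance adjustment~\cite{Rao67} and a standard Bayes argument.

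\begin{theorem}\label{th:lower}
Let the noise be Gaussian and $q\ge1$. Let $\mathcal U$ be a neighborhood of a pair $(\theta_0,R_0)$ with $R_0$ nonsingular, and define $\Lambda$ at $R_0$. For every sequence of estimators $\widehat x(t)$ based on $y(0),\dots,y(t-1)$ and independent randomness, and every $a>0$,
\[
\liminf_{t\to\infty}\ \sup_{(\theta^*,R)\in\mathcal U}\Prob_{\theta^*,R}\big(t\|\widehat x(t)-\xc(t)\|>a\big)\ge\Prob(\|\Lambda\|>a).
\]
\end{theorem}

In this local minimax sense, the order in Theorem~\ref{th:rate} is optimal, and so is the learning error in Theorem~\ref{th:const} as $B\to\infty$.

Finally, we allow correlation in time.

\textbf{(A.4$'$)}: \emph{The noise is strictly stationary with mean zero. For some $\varepsilon>0$, $\E\|\zeta(0)\|^{2+\varepsilon}<\infty$ and the strong mixing coefficients satisfy $\sum_j\alpha(j)^{\varepsilon/(2+\varepsilon)}<\infty$. The long-run covariance $R=\lim_tt\operatorname{Cov}(\bar\zeta(t))$ is nonsingular.}

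In this case we take $B=1$ and change only the sensing phase. It now lasts $2m_k$ slots, with $m_k=\lceil\log(k+1)\rceil$. The matrix $Z_n$ is a single column: the sum of the first $m_k$ observations minus the sum of the last $m_k$, all divided by $\sqrt{2m_k}$.

\begin{theorem}\label{th:color}
Let (A.1)--(A.3) and (A.4$'$) hold. For the modified algorithm and every $n$, we have $x_n(t)\to\theta^*$ a.s.\ and $\sqrt t(x_n(t)-\theta^*)\Longrightarrow\mathcal N\big(0,(H^TR^{-1}H)^{-1}\big)$.
\end{theorem}

By~\eqref{eq:blue}, this is the least asymptotic covariance of any estimator $K\bar y(t)$ with $KH=I$.

\section{Some Approximation Results}\label{sec:approx}
This section contains three results on generic recursions, proved in Appendix~\ref{app:A}. We keep the notation~\eqref{eq:defs} and $\eta_k=k^{-1/3}$. The first result is deterministic and needs no rate for the convergence of $R_k$.

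\begin{lemma}\label{lm:det}
Let $R_k\succeq0$ satisfy
\begin{equation}\label{eq:dom}
R_k\to R,\qquad R_k\succeq(1-o(1))R,
\end{equation}
and put $C_k=(R_k+HH^T)/N$. Suppose that
\[
V_{k+1}=V_k+\eta_k\big(H-(C_k+E_k)V_k\big),\qquad\sum_k\eta_k\|E_k\|<\infty .
\]
Then $\|V_k\|=o(k^{1/3})$ and $k^{-1}\sum_{j\le k}\|\Pi V_j-W^*\|\to0$. If $R$ is nonsingular, then $V_k\to W^*$.
\end{lemma}

The second is a version of the averaging argument of~\cite{PJ} that allows $C$ to be singular.

\begin{lemma}\label{lm:avg}
Let $F_k$ be independent random matrices with $\|\E F_k\|=O(k^{-4})$ and $\|F_k\|_2=O(k^{-3})$, and let $T_k\asymp k^6$ be nondecreasing. Let $V_1=0$ and $V_{k+1}=V_k+\eta_k(H-(C+F_k)V_k)$. Then $\{V_k\}$ is bounded a.s.\ and in $L^2$, $\|\Pi V_k-W^*\|_2=O(k^{-3})$, and
\[
\Big\|\sum_{j<k}T_j\big[C(V_j-W^*)+\Pi(F_j-\E F_j)V_j\big]\Big\|_2=O(k^{10/3}).
\]
\end{lemma}

The third concerns consensus. Put $\Phi(t,s)=A(t-1)\cdots A(s)$ and $\Phi(t,t)=I$.

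\begin{lemma}\label{lm:track}
Let (A.2)--(A.3) hold, and let the noise be strictly stationary and square integrable. There is $\rho\in(0,1)$ such that
\begin{equation}\label{eq:mix}
\E\|\Phi(t,s)-J\|^2\le N\rho^{t-s}.
\end{equation}
There are also random variables $\Xi_t$, bounded in $L^2$ and $o(\sqrt t)$ a.s., with the following property. Suppose that $z_n(0)=u_n(0)=0$ and that, for some random $\epsilon_s\ge0$,
\begin{gather*}
z_n(t+1)=\sum_lA_{nl}(t)z_l(t)+u_n(t+1)-u_n(t),\\
\|u_n(s)-u_n(s-1)\|\le\epsilon_s\,s^{-1}\big(1+\|\zeta(s-1)\|\big).
\end{gather*}
Then
\[
\Big\|z_n(t)-\frac1N\sum_lu_l(t)\Big\|\le\frac{\Xi_t}{t}\max_{s\le t}\epsilon_s .
\]
If $\epsilon_s\to0$ a.s., the left side is $o_P(1/t)$.
\end{lemma}

\section{Convergence and Asymptotic Properties}\label{sec:conv}
Assumptions (A.1)--(A.4) hold throughout this section. We first write the gain update in stacked form. For an $N\times N$ matrix $\Psi$ and a $p\times p$ matrix $Y$ with blocks $Y_{nl}$, let $\Psi\circ Y$ be the matrix with blocks $\Psi_{nl}Y_{nl}$. Then $\|\Psi\circ Y\|\le\|\Psi\|\,\|Y\|$ and $J\circ Y=Y/N$.

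In a round of stage $k$, let $\Phi_j$ be the product of the first $j$ weight matrices of the mixing phase. The stacked output of the round is $(\Psi\circ DD^T)V_k$, where $\Psi=\Phi_B$ at level $0$ and $\Psi=\Phi_{(i+1)B}-\Phi_{iB}$ at level $i\ge1$. Thus~\eqref{eq:gain} reads
\begin{equation}\label{eq:stack}
V_{k+1}=V_k+\eta_k(H-\widehat C_kV_k),\qquad
\widehat C_k=\sum_{i=0}^k\frac1{r_{k,i}}\sum_{\text{rounds of level }i}\Psi\circ DD^T .
\end{equation}
Different rounds use disjoint slots, so their terms are independent. Within a round, $\Psi$ and $D$ are independent. The next lemma, proved in Appendix~\ref{app:B}, describes the accuracy of $\widehat C_k$.

\begin{lemma}\label{lm:stage}
Let $R_k=\E[Z'Z'^T]$ for a round of stage $k$, and let $C_k=(R_k+HH^T)/N$.
\begin{enumerate}
\item[(i)] The matrices $R_k$ satisfy~\eqref{eq:dom}, and $\|\widehat C_k-C_k\|_2=O(k^{-1})$.
\item[(ii)] Suppose that $\E\|\zeta(0)\|^4<\infty$, and let $\widehat R_k$ be the average of $ZZ^T$ over the level-$0$ rounds of stage $k$. Then $\|\E\widehat C_k-C\|=O(k^{-4})$, $\|\widehat R_k-R\|_2=O(k^{-3})$, and
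\[
\widehat C_k-\E\widehat C_k=\frac{\widehat R_k-R}{N}+P_k,\qquad \limsup_{k\to\infty}k^6\,\E\|P_k\|^2\le c\rho^B,
\]
where $\E P_k=0$ and $c$ does not depend on $B$.
\end{enumerate}
\end{lemma}

Part (i) gives convergence of the gains.

\begin{lemma}\label{lm:conv}
Almost surely, $\Pi W(t)\to W^*$ and $\max_{s\le t}\|V(s)\|=o(t^{1/21})$. If $R$ is nonsingular, then $V(t)\to W^*$ a.s.
\end{lemma}

\begin{proof}
Let $E_k=\widehat C_k-C_k$. By Lemma~\ref{lm:stage}(i), $\sum_k\eta_k\E\|E_k\|<\infty$, so Lemma~\ref{lm:det} applies on almost every path. If slot $t$ lies in stage $k\ge2$, then $k\le ct^{1/7}$ and $T_k/t\le c/k$. The first inequality gives the growth bound. The second gives
\[
\|\Pi W(t)-W^*\|\le\frac{T_k}{t}\sum_{j\le k}\|\Pi V_j-W^*\|\to0. \qedhere
\]
\end{proof}

Part (ii) gives the rate, and a comparison with the gain of the fusion center.

\begin{lemma}\label{lm:rate}
Suppose that $\E\|\zeta(0)\|^4<\infty$. Then $\sup_t\|V(t)\|<\infty$ a.s.\ and $\|\Pi W(t)-W^*\|_2=O(t^{-1/2})$. If $R$ is nonsingular and $\widetilde W(t)=N(\widehat R(t)+HH^T)^\dagger H$, then
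\[
\sqrt t\,\big(W(t)-\widetilde W(t)\big)=Y_t+o_P(1),\qquad\limsup_{t\to\infty}\E\|Y_t\|^2\le cB^3\rho^B,
\]
where $c$ does not depend on $B$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lm:stage}(ii), Lemma~\ref{lm:avg} applies with $F_k=\widehat C_k-C$. In particular $V(t)$ is a.s.\ bounded. Let slot $t$ lie in stage $k$. This unfinished stage contributes $O(T_kk^{-3})=O(k^3)$ in $L^2$ to $tC(W(t)-W^*)$. Since $\sqrt t\asymp k^{7/2}$, Lemma~\ref{lm:avg} gives
\begin{equation}\label{eq:lin}
tC\big(W(t)-W^*\big)=-\sum_{j<k}T_j\,\Pi\big(\widehat C_j-\E\widehat C_j\big)V_j+o(\sqrt t)\quad\text{in }L^2 .
\end{equation}
The terms of the sum are martingale differences with second moments $O(j^6)$. The sum is therefore $O(\sqrt t)$ in $L^2$. As $C$ is invertible on its range, this proves the rate.

Now let $R$ be nonsingular, so that $\Pi=I$. Replacing $V_j$ by $W^*$ changes the sum in~\eqref{eq:lin} by $O(\sqrt k)$ in $L^2$. Put $r=\sum_{j<k}r_{j,0}$. Then
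\[
\sum_{j<k}T_j(\widehat R_j-R)-t\big(\widehat R(t)-R\big)=\sum_{j<k}\Big(\frac{T_j}{r_{j,0}}-\frac tr\Big)r_{j,0}(\widehat R_j-R).
\]
The right side is $o(\sqrt t)$ in $L^2$, because its terms are independent and centered, and both $T_j/r_{j,0}$ and $t/r$ tend to $\kappa_BB^2$. Hence
\[
W(t)-W^*=-\frac1NC^{-1}\big(\widehat R(t)-R\big)W^*+\frac{Y_t+o_P(1)}{\sqrt t},\qquad
Y_t=-\frac1{\sqrt t}\sum_{j<k}T_jC^{-1}P_jW^* .
\]
Since $\widehat R(t)-R=O_P(t^{-1/2})$, expanding the inverse shows that the first term on the right equals $\widetilde W(t)-W^*+O_P(1/t)$. Finally, the $P_j$ are independent and centered, so
\[
\E\|Y_t\|^2\le\frac ct\sum_{j<k}T_j\cdot\frac{T_j}{j^6}\cdot j^6\,\E\|P_j\|^2 .
\]
The bound follows from $\sum_{j<k}T_j\le t$, \eqref{eq:len} and Lemma~\ref{lm:stage}(ii).
\end{proof}

\section{Proofs of Main Results}\label{sec:proofs}
By linearity, the pairs $[G_n,\ g_n-G_n\theta^*]$ obey~\eqref{eq:est} with the inputs $u_n=W_n^T[H_n,\ \bar\zeta_n]$. Define the tracking errors $\widetilde G_n$ and $e_n$ by
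\begin{equation}\label{eq:dec}
G_n=\frac1NW^TH+\widetilde G_n,\qquad g_n-G_n\theta^*=\frac1NW^T\bar\zeta+e_n .
\end{equation}
By~\eqref{eq:range}, we may replace $W$ by $\Pi W$ in~\eqref{eq:dec}. The running means satisfy
\[
W(s)-W(s-1)=\frac{V(s-1)-W(s-1)}s,\qquad
\bar\zeta(s)-\bar\zeta(s-1)=\frac{\zeta(s-1)-\bar\zeta(s-1)}s .
\]
So Lemma~\ref{lm:track} bounds $[\widetilde G_n,e_n]$, with
\begin{equation}\label{eq:eps}
\epsilon_s=c\,\Big(1+\sup_t\|\bar\zeta(t)\|\Big)\big(\|V(s-1)\|+\|W(s-1)\|\big).
\end{equation}
The supremum is a.s.\ finite, because $\bar\zeta(t)\to0$ a.s.

\begin{proof}[Proof of Theorem~\ref{th:eff}]
By Lemmas~\ref{lm:track} and~\ref{lm:conv}, both $\widetilde G_n(t)$ and $e_n(t)$ are $o(t^{-20/21})\,\Xi_t$ a.s. They therefore tend to zero a.s.\ and are $o_P(t^{-1/2})$. It follows that $G_n(t)$ converges a.s.\ to the invertible matrix $G^*=W^{*T}H/N$. For all large $t$, \eqref{eq:dec} gives
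\begin{equation}\label{eq:diff}
x_n-\xc=\Big(\frac1NG_n^{-1}(\Pi W)^T-K^*\Big)\bar\zeta+G_n^{-1}e_n ,
\end{equation}
and the matrix in parentheses tends to zero a.s. Since $\xc-\theta^*=K^*\bar\zeta$, the first three assertions follow from the strong law and the central limit theorem for $\bar\zeta$.

If $R$ is nonsingular, then $V(t)$ is a.s.\ bounded, so $e_n(t)=O(\Xi_t/t)=o(t^{-1/2})$ a.s. The last assertion follows from~\eqref{eq:diff} and the Hartman--Wintner law of the iterated logarithm, which gives $\bar\zeta(t)=O(\sqrt{(\log\log t)/t})$ a.s.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:rate}]
By Lemma~\ref{lm:rate}, $V(t)$ is a.s.\ bounded. Hence $\widetilde G_n$ and $e_n$ are $O_P(1/t)$, and~\eqref{eq:diff} becomes
\begin{equation}\label{eq:second}
x_n-\xc=\big(K(\Pi W)-K^*\big)\bar\zeta+(G^*)^{-1}e_n+o_P(1/t).
\end{equation}
The map $K$ is smooth near $W^*$. By Lemma~\ref{lm:rate}, the first term is thus a product of two factors of order $O_P(t^{-1/2})$.
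\end{proof}

For the next two proofs, let $R$ be nonsingular and choose a $q\times p$ matrix $Q$ with $QH=0$ and $QRQ^T=I_q$. Then $K^*RQ^T=0$, and the map $y\mapsto(K^*y,Qy)$ is invertible. The solutions of $KH=I$ are exactly the matrices $K^*-\Gamma Q$ with $\Gamma\in\Real^{M\times q}$.

\begin{proof}[Proof of Theorem~\ref{th:const}]
Expansion~\eqref{eq:second} also holds for $x_n^\circ$, with $W=W^*$ and a tracking error $e_n^\circ$. The difference $e_n-e_n^\circ$ is the tracking error for the trial gain $V(t)-W^*$. This gain tends to zero a.s., and so does the corresponding sequence~\eqref{eq:eps}. By Lemma~\ref{lm:track}, $e_n-e_n^\circ=o_P(1/t)$. Consequently
\[
x_n-x_n^\circ=\big(K(W)-K^*\big)\bar\zeta+o_P(1/t).
\]
When $\widehat R(t)$ is nonsingular, \eqref{eq:blue} applied to $\widehat R(t)$ shows that $K(\widetilde W)$ is the unique minimizer of $K\widehat R(t)K^T$ subject to $KH=I$. Hence $\widetilde x-\xc=(K(\widetilde W)-K^*)\bar\zeta$. Lemma~\ref{lm:rate} now gives the stated expansion with
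\[
\delta_t=K'(W^*)[Y_t]\,\sqrt t\,\bar\zeta(t),
\]
where $K'$ is the derivative of $K$. The Cauchy--Schwarz inequality gives the bound on $\E\|\delta_t\|$.

Let the noise be Gaussian. Minimizing over $\Gamma$ gives
\[
\widetilde x-\xc=-\widehat\Gamma\,Q\bar\zeta,\qquad \widehat\Gamma=K^*\widehat RQ^T(Q\widehat RQ^T)^{-1}.
\]
The matrix $\nu\widehat R$ is Wishart with $\nu$ degrees of freedom. It is independent of $\bar\zeta$, since it depends only on deviations from the means of the sensing phases. As $K^*\zeta$ and $Q\zeta$ are independent, $\sqrt\nu\,\widehat\Gamma$ converges in law to a matrix with independent $\mathcal N(0,\Sigma_*)$ columns. Also $\sqrt t\,Q\bar\zeta\sim\mathcal N(0,I_q)$. The product of these two limits has the law of $\Lambda$, and $t/\nu\to\kappa_B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lower}]
Define $K^*$, $Q$ and $\Sigma_*$ at $R_0$, and put $v=K^*y$ and $w=Qy$. Consider the submodel
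\[
w(s)\sim\mathcal N(0,I_q),\qquad v(s)\mid w(s)\sim\mathcal N\big(\theta^*+\Gamma w(s),\,\Sigma_*\big).
\]
In it, $y(s)$ has mean $H\theta^*$ and a covariance that is continuous in $\Gamma$ and equals $R_0$ at $\Gamma=0$. The centralized estimator for this covariance is $\xc=\bar v-\Gamma\bar w$.

Fix $b>0$, and give the columns of $[\theta^*-\theta_0,\ \Gamma]$ independent $\mathcal N(0,b\Sigma_*/t)$ priors. The prior probability of $\mathcal U$ tends to one. The submodel is a Gaussian regression on $h(s)=(1,w(s)^T)^T$. The posterior law of $\xc$ is therefore Gaussian with covariance $\sigma_t^2\Sigma_*$, where
\[
\sigma_t^2=\begin{pmatrix}0\\ \bar w\end{pmatrix}^{T}\Big(\sum_{s<t}h(s)h(s)^T+\frac tbI\Big)^{-1}\begin{pmatrix}0\\ \bar w\end{pmatrix},
\qquad t^2\sigma_t^2\Longrightarrow\frac b{1+b}\,\chi_q^2 .
\]
By Anderson's inequality~\cite{And}, among balls of a given radius, the one centered at the mean has the largest Gaussian probability. The Bayes probability of $\{t\|\widehat x-\xc\|>a\}$ is thus at least $\Prob(t\sigma_t\|\xi\|>a)$, with $\xi\sim\mathcal N(0,\Sigma_*)$ independent of $\sigma_t$. Let $t\to\infty$ and then $b\to\infty$.
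\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:color}]
We use two classical facts. Under (A.4$'$), $\sqrt t\,\bar\zeta(t)\Longrightarrow\mathcal N(0,R)$~\cite{Ibr}. If real variables $X$ and $X'$ depend on stretches of the noise at distance at least $j$, then~\cite{Dav}
\begin{equation}\label{eq:dav}
|\operatorname{Cov}(X,X')|\le c\,\alpha(j)^{\varepsilon/(2+\varepsilon)}\|X\|_{2+\varepsilon}\|X'\|_{2+\varepsilon}.
\end{equation}

Let $\sigma_1$ and $\sigma_2$ be the noise sums over the two halves of a sensing phase. Then
\[
2m_kZZ^T=2\sigma_1\sigma_1^T+2\sigma_2\sigma_2^T-(\sigma_1+\sigma_2)(\sigma_1+\sigma_2)^T,
\]
so $\E ZZ^T\to R$. Since $\|Z\|_{2+\varepsilon}\le c\sqrt{m_k}$, censoring changes this expectation by $O(m_k^{1+\varepsilon/2}k^{-2\varepsilon})=o(1)$. Thus $R_k=\E Z'Z'^T\to R$, and~\eqref{eq:dom} holds because $R$ is nonsingular. By stationarity, the bias bound~\eqref{eq:tel} in Appendix~\ref{app:B} is unchanged.

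The entries of $DD^T$ have $L^{2+\varepsilon}$ norm at most $ck^2\sqrt{m_k}$. The matrices $\Psi$ are independent of one another and of the noise, and $\E\|\Psi\|^2\le c\rho^i$ at level $i$. Sensing phases that are $j$ rounds apart are at distance at least $j$. By~\eqref{eq:dav}, each entry of the level-$i$ average in~\eqref{eq:stack} therefore has variance at most $c\rho^ik^4m_k/r_{k,i}$. Summing the standard deviations over $i$ gives
\[
\|\widehat C_k-C_k\|_2=O(k^{-1}\sqrt{m_k}),\qquad\text{so}\qquad\sum_k\eta_k\E\|\widehat C_k-C_k\|<\infty .
\]
The stage lengths are now $T_k\asymp m_kk^6$, so we still have $k\le ct^{1/7}$ and $T_k/t\le c/k$. The proof of Lemma~\ref{lm:conv} thus gives $V(t)\to W^*$ a.s. By the ergodic theorem, $\bar\zeta(t)\to0$ a.s. Lemma~\ref{lm:track} requires only stationarity, so~\eqref{eq:diff} yields the result as in the proof of Theorem~\ref{th:eff}.
\end{proof}

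\section{Conclusion}\label{sec:concl}
Global observability, mean connectivity and finite variance suffice for efficient adaptive distributed estimation, whatever the correlations between the agents' noises. With messages and memory that do not depend on the size of the network, and under fourth moments, the agents approach the centralized estimate at the optimal order $1/t$. For Gaussian noise, their learning error can be made as close as desired to the best possible at a fusion center.

Some questions remain. The results are asymptotic, and the exponents in the schedule were chosen to simplify the proofs rather than to shorten the transient. The optimal law of the learning error is reached only as $B\to\infty$. We have also not minimized the constant in the delay term $x_n^\circ-\xc$, which is present even when $R$ is known.

\appendix
\section{Proofs in Section~\ref{sec:approx}}\label{app:A}
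Let $\mu>0$ be the smallest nonzero eigenvalue of $C$. Put $\Delta_k=V_k-W^*$ and $d_k=\|\Delta_k\|$.

\begin{proof}[Proof of Lemma~\ref{lm:det}]
Let
\[
f_k(V)=\frac1{2N}\Big(\tr(V^TR_kV)+\|H^TV-NI\|^2\Big),
\]
and define $f$ in the same way with $R$ in place of $R_k$. Then $\nabla f_k(V)=C_kV-H$, and
\[
\psi(V):=f(V)-f(W^*)=\tfrac12\|C^{1/2}(V-W^*)\|^2\ge\tfrac\mu2\|\Pi V-W^*\|^2 .
\]
Put $V_k^+=V_k-\eta_k\nabla f_k(V_k)$. For large $k$ we have $\eta_k\|C_k\|\le1$. Expanding the quadratic $f_k$ and then using its convexity gives
\[
f_k(V_k^+)\le f_k(V_k)-\frac{\eta_k}2\|\nabla f_k(V_k)\|^2
\le f_k(W^*)+\frac{d_k^2-\|V_k^+-W^*\|^2}{2\eta_k}.
\]
By~\eqref{eq:dom}, $f_k(W^*)\to f(W^*)$, and $f_k\ge(1-o(1))f$ uniformly on the whole space. Hence, for large $k$,
\[
\|V_k^+-W^*\|^2+\eta_k\psi(V_k^+)\le d_k^2+o(\eta_k).
\]
Let $\beta_k=\eta_k\|E_k\|$. Since $\|V_{k+1}-V_k^+\|\le\beta_k\|V_k\|$, we obtain
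\begin{equation}\label{eq:lyap}
d_{k+1}^2+\eta_k\psi(V_k^+)\le d_k^2+c\beta_k(1+d_k^2)+o(\eta_k).
\end{equation}
First drop the nonnegative term $\eta_k\psi(V_k^+)$ and iterate. As $\sum_k\beta_k<\infty$, this gives $d_k^2=o(\sum_{j\le k}\eta_j)=o(k^{2/3})$. Next, sum~\eqref{eq:lyap} to get $\sum_{j\le k}\eta_j\psi(V_j^+)=o(k^{2/3})$. Since $\eta_j\ge k^{-1/3}$ for $j\le k$, it follows that $\sum_{j\le k}\psi(V_j^+)=o(k)$. By the Cauchy--Schwarz inequality, $\sum_{j\le k}\|\Pi V_j^+-W^*\|=o(k)$. Together with $\sum_{j\le k}\|V_{j+1}-V_j^+\|=o(k^{1/3})$, this proves the second assertion.

If $R$ is nonsingular, then $C_k\succeq\mu I/2$ for large $k$, and
\[
d_{k+1}\le(1-\mu\eta_k/2+\beta_k)d_k+\beta_k\|W^*\|+o(\eta_k).
\]
Since $\sum_k\eta_k=\infty$ and $\sum_k\beta_k<\infty$, iteration gives $d_k\to0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:avg}]
We have
\begin{equation}\label{eq:delta}
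\Delta_{k+1}=(I-\eta_kC)\Delta_k-\eta_kF_kV_k,
\end{equation}
and $F_k$ is independent of $V_k$. For large $k$, $d_{k+1}\le d_k+\eta_k\|F_k\|(d_k+\|W^*\|)$. Since $\sum_k\eta_k\|F_k\|_2<\infty$, the sequence $d_k$ is bounded a.s.\ and in $L^2$. Applying $\Pi$ to~\eqref{eq:delta} then gives, for large $k$,
\[
\|\Pi\Delta_{k+1}\|_2\le(1-\mu\eta_k)\|\Pi\Delta_k\|_2+c\eta_kk^{-3}.
\]
Because $k^{-3}-(k+1)^{-3}=o(\eta_kk^{-3})$, induction yields $\|\Pi\Delta_k\|_2=O(k^{-3})$.

Put $a_0=0$ and $a_j=T_j/\eta_j\asymp j^{19/3}$, an increasing sequence. By~\eqref{eq:delta}, the sum in the lemma equals
\[
\sum_{j<k}a_j\Pi(\Delta_j-\Delta_{j+1})-\sum_{j<k}T_j\Pi(\E F_j)V_j .
\]
The second sum is $O(k^3)$ in $L^2$. Summation by parts bounds the $L^2$ norm of the first by
\[
c\sum_{j<k}(a_j-a_{j-1})j^{-3}+ca_{k-1}k^{-3}\le c\sum_{j<k}a_jj^{-4}+ca_kk^{-3}=O(k^{10/3}). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:track}]
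The matrix $A(t)$ is symmetric and stochastic, with positive diagonal. By Jensen's inequality, $\|A(t)z\|\le\|z\|$, with equality only if $z_n=z_l$ for all neighbors $n$ and $l$. By (A.2), equality holds a.s.\ only for constant vectors $z$. By compactness, there is $\rho\in(0,1)$ with $\E\|A(t)z\|^2\le\rho\|z\|^2$ whenever $Jz=0$. Applying this repeatedly to the columns of $I-J$ gives~\eqref{eq:mix}.

Solving the recursion gives
\[
z_n(t)-\frac1N\sum_lu_l(t)=\sum_{s=1}^t\sum_l\big(\Phi(t,s)-J\big)_{nl}\big(u_l(s)-u_l(s-1)\big).
\]
Since $1/s\le(t-s+1)/t$, the stated bound holds with
\[
\Xi_t=N\sum_{s=1}^t(t-s+1)\,\|\Phi(t,s)-J\|\,\big(1+\|\zeta(s-1)\|\big).
\]
Extend the graphs and the noise to two-sided stationary sequences, and extend this sum to all $s\le t$. The result is a stationary sequence dominating $\Xi_t$. It is square integrable by~\eqref{eq:mix}, (A.3) and Minkowski's inequality. Hence $\sum_t\Prob(\Xi_t^2>at)<\infty$ for every $a>0$, and $\Xi_t=o(\sqrt t)$ a.s.\ by the Borel--Cantelli lemma.

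For the last assertion, split the sum at $s=t/2$. The part of $\Xi_t$ with $s\le t/2$ tends to zero in $L^2$, and it is multiplied by $\sup_s\epsilon_s<\infty$. The other part is multiplied by $\sup_{s>t/2}\epsilon_s$, which tends to zero a.s.
\end{proof}

\section{Proofs in Section~\ref{sec:conv}}\label{app:B}

\begin{proof}[Proof of Lemma~\ref{lm:stage}]
(i) The law of $Z$ does not depend on $k$. We have $\E ZZ^T=R$ and $\|Z'\|\le\|Z\|$, and $Z'=Z$ when $\|Z\|\le k^2$. Put
\[
R_k^-=\E\big[ZZ^T\mathbf 1\{\|Z\|>k^2\}\big].
\]
Then $R_k^-\to0$ by dominated convergence, and
\begin{equation}\label{eq:cens}
\|R_k-R\|\le2\tr R_k^-,\qquad R_k\succeq R-R_k^- .
\end{equation}
Since $0\preceq R_k^-\preceq R$, the range of $R_k^-$ lies in that of $R$. Thus $R_k^-\to0$ implies $R_k^-\preceq o(1)R$, and~\eqref{eq:dom} follows.

Every round of stage $k$ has $\E DD^T=NC_k$. Also $\E\Phi_j=(\E A(0))^j$, so the expectations of $\Psi$ telescope over the levels. With~\eqref{eq:mix} and Jensen's inequality, this gives
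\begin{equation}\label{eq:tel}
\E\widehat C_k=(\E A(0))^{(k+1)B}\circ(NC_k),\qquad\|\E\widehat C_k-C_k\|\le c\rho^{k/2}.
\end{equation}
At level $i$, \eqref{eq:mix} gives $\E\|\Psi\|^2\le c\rho^{iB}$. Moreover $\|Z'\|^4\le Nk^4\|Z\|^2$, so $\E\|D\|^4\le ck^4$. By independence of the rounds,
\[
\E\|\widehat C_k-\E\widehat C_k\|^2\le ck^4\sum_{i=0}^k\frac{\rho^{iB}}{r_{k,i}}=O(k^{-2}).
\]

(ii) We have $\|Z\|^2\le B^{-2}\sum_s\|\zeta(s)\|^2$, where the sum runs over the $B^2+1$ slots of the sensing phase. Hence $\E\|Z\|^4$ and $\E\|D\|^4$ are bounded uniformly in $k$ and $B$. It follows that $\tr R_k^-\le ck^{-4}$, so \eqref{eq:cens} and~\eqref{eq:tel} give $\|\E\widehat C_k-C\|=O(k^{-4})$. It also follows that $\E\|\widehat R_k-R\|^2\le c/r_{k,0}$.

At level $0$, write
\[
\Psi\circ DD^T=\frac{ZZ^T+HH^T}{N}+\Big[(\Psi-J)\circ DD^T+\frac{Z'Z'^T-ZZ^T}{N}\Big].
\]
After averaging and centering, the first term gives $(\widehat R_k-R)/N$. The bracket has second moment at most
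\[
c\rho^B+c\,\E\big[\|Z\|^4\mathbf 1\{\|Z\|>k^2\}\big]=c\rho^B+o(1).
\]
The matrix $P_k$ is the centered sum of the averaged brackets and the terms of levels $i\ge1$. Therefore
\[
\E\|P_k\|^2\le\frac{c\rho^B+o(1)}{Bk^6}+\frac c{k^6}\sum_{i\ge1}i^3\rho^{iB}.
\]
The last sum is at most $\rho^B\sum_{i\ge1}i^3\rho^{i-1}$, which completes the proof.
\end{proof}

\end{document}
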